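\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\mn}{\mathrm{n}}
\newcommand{\ma}{\mathrm{a}}
\newcommand{\mw}{\mathrm{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\title[Shifted convolution sums in progressions]{Shifted convolution sums in arithmetic progressions beyond the exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\tau(n)\tau(n+h)$, $n\asymp x$, is equidistributed in arithmetic progressions to squarefree moduli $q\leq x^{1/3+\delta}$ which have a suitable small factor, and we prove the analogue for cusp forms.
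\end{abstract}

\maketitle

\section{Introduction}

In 1927, Ingham \cite{In} found the asymptotic behaviour of $\sum_{n\leq x}\tau(n)\tau(n+h)$, where $\tau$ is the divisor function. Estermann \cite{Es} saved a power of $x$ in the error term, and spectral theory later gave much sharper results (\cite{DI}, \cite{Mo}). Here we restrict $n$ to a residue class and study
$$
\sum_{n\equiv b\bmod q}\tau(n)\tau(n+h)\,W\left(\frac nx\right),
$$
where $W$ is a fixed smooth function supported in $[1,2]$. Uniform results for sums of this kind are due to Topacogullari \cite{To} and to Grimmelt and Merikoski \cite{GM}. For a general class the spectral method leads to an error of size $(xq)^{1/2}$, even on the Ramanujan--Selberg conjecture. The main term has size about $x/q$, so the method stops at $q=x^{1/3}$. For $\tau(n)$ alone the corresponding limit is $x^{2/3}$, and this has been passed for smooth moduli by Irving \cite{Ir} and for prime powers by Khan \cite{Kh}. To our knowledge the exponent $1/3$ for the shifted convolution has not been passed, uniformly in $b$, for any family of moduli. We do this for all squarefree moduli with a factor of a convenient size.

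Throughout the paper we assume that
\begin{align}
\label{hyp}
\begin{split}
&q\ \text{is squarefree},\qquad r\mid q,\qquad r\leq x^{1/750},\qquad q\leq x^{1/3}r^{1/12},\\
&0<|h|\leq x/2,\qquad (b(b+h),q)=1.
\end{split}
\end{align}
Let $\varphi_h(q)$ be the number of classes $b\bmod q$ with $(b(b+h),q)=1$. Implied constants depend only on $W$, $\varepsilon$ and the forms involved.

\begin{theorem}
\label{thm-div}
Under \eqref{hyp} we have
\begin{align*}
\sum_{n\equiv b\bmod q}\tau(n)\tau(n+h)W\left(\frac nx\right)
={}&\frac{1}{\varphi_h(q)}\sum_{(n(n+h),q)=1}\tau(n)\tau(n+h)W\left(\frac nx\right)\\
&+O\left(\frac{x^{1+\varepsilon}}{q\,r^{1/60}}\Bigl(1+\frac{q^3}{x}\Bigr)^{4/15}\right).
\end{align*}
\end{theorem}

\begin{theorem}
\label{thm-cusp}
Let $\lambda_1(n)$ and $\lambda_2(n)$ be the normalised Hecke eigenvalues of two holomorphic or Maass cusp forms for $SL(2,\mathbb Z)$. Under \eqref{hyp} we have
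$$
\sum_{n\equiv b\bmod q}\lambda_1(n)\lambda_2(n+h)W\left(\frac nx\right)
\ll \frac{x^{1+\varepsilon}}{q\,r^{1/12}}\Bigl(1+\frac{q^3}{x}\Bigr)^{1/3}.
$$
\end{theorem}

Fix a small $\eta>0$. If $q\geq x^{1/750}$ has no prime factor larger than $x^\eta$, it has a divisor $r$ in $(x^{1/750-\eta},x^{1/750}]$. Theorem~\ref{thm-div} then saves a power of $x$ for
$$
q\leq x^{\frac13+\frac1{36000}-\eta},
$$
and Theorem~\ref{thm-cusp} does so with $1/9000$ in place of $1/36000$. Next fix $0<\delta<10^{-5}$. Both theorems save a power for every squarefree $q\leq x^{1/3+\delta}$ with a prime factor in $[x^{50\delta},x^{1/750}]$. By the upper bound sieve this leaves out only a proportion $O(\delta)$ of the squarefree moduli. The numerical constants are not optimised. The factor $r$ is essential to the proof, and we do not reach prime moduli beyond $x^{1/3}$.

We use Jutila's circle method \cite{Ju} with factorable moduli $c$, a device due to Munshi \cite{Mu}. It produces a sum over pairs $(c,d)$ of a Kloosterman fraction multiplied by two twisted sums over a Hecke orbit, of the kind studied in \cite{FKM}. We then shift both $c$ and $d$ by multiples of $q/r$. On the $r^2$ shifted points each of the two Hecke sums depends on only about $r$ parameters. On the other hand the Kloosterman fractions at these points are nearly independent up to the fourth order, as we show by the $q$-analogue of van der Corput's method (\cite{HB}, \cite{GR}). The saving comes from comparing these two facts. No trace formula and no bound towards the Ramanujan--Selberg conjecture is needed.

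\section{The set-up}

Let $G=SL(2,\mathbb R)$ and $\Gamma=SL(2,\mathbb Z)$, and let $\Gamma_\infty$ be the group of upper triangular matrices in $\Gamma$. Write $e(u)=e^{2\pi iu}$ and
$$
\mn(u)=\mat1u01,\qquad \ma(y)=\mat{y^{1/2}}00{y^{-1/2}},\qquad \mw=\mat01{-1}0.
$$
For $g\in G$ put $Y(g)=\operatorname{Im}(gi)$ and $\hgt(g)=\max_{\gamma\in\Gamma}Y(\gamma g)$. The letter $D$ stands for any monomial of degree at most two in a fixed basis of the Lie algebra, acting by differentiation on the right. We take $x$ large and set
$$
X=\frac xq,\qquad \kappa=1+\frac{q^2}{X}=1+\frac{q^3}{x}.
$$
By \eqref{hyp} we have $\kappa\leq 2r^{1/4}$. The first step is to absorb the weight into the automorphic form, as in \cite{BH}.

\begin{Lemma}
\label{lem-phi}
Let $\lambda$ be $\tau$ or the sequence of Hecke eigenvalues of a cusp form, and let $V\in C_c^\infty(0,\infty)$. There is a smooth function $\phi$ on $\Gamma\backslash G$, with constant term $\phi_0(g)=\int_0^1\phi(\mn(u)g)\dd u$, such that
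$$
\phi(\mn(u)\ma(y))=\phi_0(\ma(y))+y^{1/2}\sum_{n\geq1}\lambda(n)V(ny)e(nu).
$$
In the cuspidal case $\phi_0=0$ and $D\phi\ll1$. If $\lambda=\tau$ then
\begin{align}
\label{growth}
D\phi\ll \hgt^{1/2}\log(2\hgt),\qquad D\phi_0\ll Y^{1/2}(1+|\log Y|),\qquad D(\phi-\phi_0)\ll 1+Y^{-1}.
\end{align}
\end{Lemma}

\begin{proof}
Let $\mathbf f$ be the lift to $G$ of the cusp form, or of the derivative at $1/2$ of the Eisenstein series (see \cite[Chapter 3]{Iw}). Suitably scaled it has the expansion
$$
\mathbf f(\mn(u)\ma(y))=\mathbf f_0(\ma(y))+y^{1/2}\sum_{n\neq0}\lambda(|n|)\mathcal W(ny)e(nu).
$$
For $\xi>0$ the function $\mathcal W(\xi)$ is $\xi^{(k-1)/2}e^{-2\pi\xi}$ or $K_{i\nu}(2\pi\xi)$. The constant term is $0$ or a multiple of $y^{1/2}(\log y+\text{constant})$. The bounds in the lemma hold for $\mathbf f$, by the exponential decay of $\mathcal W$ and the inequality $\hgt\leq\max(Y,Y^{-1})$.

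Fix $y_0$ so large that $\mathcal W(y_0\xi)\neq0$ on the support of $V$. Define a Schwartz function $K$ by $\int K(v)e(v\xi)\dd v=V(\xi)/(y_0^{1/2}\mathcal W(y_0\xi))$, where the right side is taken to be zero off the support of $V$. Then
$$
\phi(g)=\int_{\mathbb R}\mathbf f(g\,\mn(v)\ma(y_0))K(v)\dd v
$$
has the required expansion. The translation changes $Y$ and $\hgt$ by factors $O((1+|v|)^2)$, and it turns $D$ into a combination of such operators with coefficients polynomial in $v$. So the bounds carry over to $\phi$.
\end{proof}

For squarefree $m$ let $\PP_m=\prod_{p\mid m}\PP^1(\mathbb F_p)$, with $\Gamma$ acting by fractional linear maps. The points with no coordinate equal to $\infty$ are identified with $\mathbb Z/m\mathbb Z$. We define a unit vector $E_{b,m}\in\mathbb C^{\PP_m}$ by
$$
E_{b,m}(z)=m^{-1/2}e(bz/m)\quad\text{for }z\in\mathbb Z/m\mathbb Z,
$$
and $E_{b,m}(z)=0$ otherwise. We write $E_b$ for $E_{b,q}$.

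Call a function $F(g,z)$ on $G\times\PP_q$ \emph{invariant} if it is smooth in $g$ and $F(\gamma g,\gamma z)=F(g,z)$ for all $\gamma\in\Gamma$. Call it \emph{admissible} if in addition
$$
\sum_{z\in\PP_q}|DF(g,z)|^2\leq q\qquad\text{for all $g$ and $D$}.
$$
For invariant $F$ we put $F[b](g)=\sum_zE_b(z)F(g,z)$, so that
\begin{align}
\label{transform}
F[b](\gamma g)=\sum_{z\in\PP_q}E_b(\gamma z)F(g,z)\qquad(\gamma\in\Gamma).
\end{align}
With $g_\alpha=\mn(\alpha)\ma(1/X)$ we define
\begin{align}
\label{I}
\mathcal I(F_1,F_2)=\int_0^1F_1[b](g_\alpha)\,\overline{F_2[b+h](g_\alpha)}\;e\left(\frac{h\alpha}q\right)\dd\alpha .
\end{align}
Taking $\gamma=\mn(1)$ in \eqref{transform} shows that the integrand has period one.

The integer matrices of determinant $q$, modulo $\Gamma$ on the left, are represented by
\begin{align}
\label{cosets}
\mat{q'}j0{q''},\qquad q'q''=q,\quad j\bmod q''.
\end{align}
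Taking kernels modulo the primes dividing $q$ matches these classes bijectively with $\PP_q$. Let $M_z$ be the matrix \eqref{cosets} with kernel $z$. Then $q'$ is the product of the primes at which $z=\infty$. Since $M_{\gamma z}\gamma\in\Gamma M_z$, the function
\begin{align}
\label{F}
F(g,z)=\phi(q^{-1/2}M_zg)
\end{align}
is invariant.

\begin{Lemma}
\label{lem-setup}
Let $\lambda_1,\lambda_2$ be both cuspidal, or let $\lambda_1=\lambda_2=\tau$ and $q>1$. Let $F_1$ and $F_2$ be given by \eqref{F} for the data $(\lambda_1,W)$ and $(\lambda_2,V)$, where $V=1$ on $[1/2,5/2]$. Then
$$
\sum_{n\equiv b\bmod q}\lambda_1(n)\lambda_2(n+h)W\left(\frac nx\right)=X\,\mathcal I(F_1,F_2).
$$
\end{Lemma}

\begin{proof}
For $z\in\mathbb Z/q\mathbb Z$ we may take $M_z=\mat1{-z}0q$. Hence
$$
F_1[b](g_\alpha)=\frac1{\sqrt q}\sum_{z\bmod q}e\Bigl(\frac{bz}q\Bigr)\phi\Bigl(\mn\bigl(\tfrac{\alpha-z}q\bigr)\ma\bigl(\tfrac1x\bigr)\Bigr)
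=\frac1{\sqrt X}\sum_{n\equiv b\bmod q}\lambda_1(n)W\Bigl(\frac nx\Bigr)e\Bigl(\frac{n\alpha}q\Bigr).
$$
The constant term drops out because $(b,q)=1$. The same formula holds for $F_2[b+h]$, and $\lambda_2$ is real. Now integrate over $\alpha$.
\end{proof}

Sections \ref{sec-fourth}--\ref{sec-off} are devoted to bounding $\mathcal I(F_1,F_2)$ for admissible functions. The outcome is Proposition~\ref{prop}.

\section{The fourth moment}
\label{sec-fourth}

The next inequality is a relative of the restriction theorem for the parabola over a finite field \cite{MT}.

\begin{Lemma}
\label{lem-L4}
Let $m$ be squarefree, $(b,m)=1$, and let $\Psi$ be a function on $\PP_m$ with values in a finite-dimensional Hilbert space. Then
$$
\sum_{\substack{c,d\bmod m\\(c,d,m)=1}}\Bigl\|\sum_{z\in\PP_m}E_{b,m}(\gamma z)\Psi(z)\Bigr\|^4\ll m^\varepsilon\Bigl(\sum_{z\in\PP_m}\|\Psi(z)\|^2\Bigr)^2,
$$
where $\gamma\in SL(2,\mathbb Z/m\mathbb Z)$ is any matrix with bottom row $(c,d)$.
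\end{Lemma}

\begin{proof}
A different choice of $\gamma$ multiplies the inner sum by a root of unity. We claim that for every scalar function $\Xi$ on $\PP_m\times\PP_m$,
\begin{align}
\label{tensor}
\sum_{c,d}\Bigl|\sum_{z,w}E_{b,m}(\gamma z)E_{b,m}(\gamma w)\Xi(z,w)\Bigr|^2\leq \tau(m)^3\|\Xi\|^2.
\end{align}
The lemma follows on taking $\Xi(z,w)=\Psi_i(z)\Psi_j(w)$ and summing over the coordinates $i,j$.

By the Chinese remainder theorem the linear map in \eqref{tensor} is a tensor product of maps of the same type. So we may assume that $m=p$ is prime. For $p=2$ there are three terms, each at most $\|\Xi\|^2$. Let $p$ be odd.

For $y\in\PP_p$ choose $\gamma_y$ with $\gamma_yy=\infty$, and for $k\in\mathbb F_p$ put
$$
R(y,k)=\sum_{\substack{z,w\neq y\\ \gamma_yz+\gamma_yw=k}}\Xi(z,w).
$$
The bottom rows with $\gamma y=\infty$ are indexed by $t\in\mathbb F_p^\times$, and for them $\gamma z=t^{-2}\gamma_yz+\text{constant}$. The frequency $bt^{-2}$ is nonzero and takes each value at most twice. By Parseval the left side of \eqref{tensor} is therefore at most
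\begin{align}
\label{radon}
\frac2p\sum_{y}\sum_k|R(y,k)-\mu_y|^2,
\end{align}
for any numbers $\mu_y$.

Send $(z,w)$ to the point of $\PP^2(\mathbb F_p)$ given by the binary quadratic form with roots $z$ and $w$. Let $\xi$ be the push-forward of $\Xi$, so that $\|\xi\|^2\leq2\|\Xi\|^2$. The pairs in $R(y,k)$ together with $(y,y)$ form the preimage of a line $L(y,k)$. Indeed $SL(2)$ acts linearly on forms, and for $\gamma_y=1$ this is the line $a_1+ka_2=0$ in the space of forms $a_2Z^2+a_1Z+a_0$. The forms with a double root make up a nonsingular conic, which $L(y,k)$ meets in the image of $(y,y)$. So each line comes from at most two pairs $(y,k)$.

Write $\xi$ as a constant $\mu$ plus a function $\xi_0$ of mean zero, and take $\mu_y=(p+1)\mu-\Xi(y,y)$. Then \eqref{radon} is at most
$$
\frac4p\sum_{L}\Bigl|\sum_{P\in L}\xi_0(P)\Bigr|^2=4\|\xi_0\|^2\leq8\|\Xi\|^2,
$$
since a point lies on $p+1$ lines and two distinct points lie on exactly one.
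\end{proof}

\begin{Lemma}
\label{lem-horo}
If $F$ is admissible and $(b,q)=1$, then
$$
\int_0^1|F[b](g_\alpha)|^4\dd\alpha\ll x^\varepsilon\kappa.
$$
\end{Lemma}

\begin{proof}
Fix a compact neighbourhood $\mathcal U$ of the identity in $G$. By the Sobolev inequality,
$$
|F[b](g_\alpha)|^4\ll\sum_D\int_{g_\alpha\mathcal U}|DF[b](g)|^4\dd g.
$$
A given $g$ lies in $g_\alpha\mathcal U$ only if $Y(g)\asymp1/X$, and then only for a set of real $\alpha$ of measure $O(1/X)$. Also $|DF[b]|$ is left invariant under $\Gamma_\infty$. So the integral in the lemma is
$$
\ll\frac1X\sum_D\int_{\Gamma\backslash G}\;\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ Y(\gamma g)\gg1/X}}|DF[b](\gamma g)|^4\dd g.
$$
Let $gi$ lie in the standard fundamental domain and put $Y=Y(g)$. The bottom row of $\gamma$ satisfies $c\ll\sqrt X$ and $d\ll\sqrt{XY}$. Hence each class $(c,d)\bmod q$ occurs $O(Y^{1/2}(1+X/q^2))$ times. By \eqref{transform} and Lemma~\ref{lem-L4}, the inner sum is $O(q^{\varepsilon}Y^{1/2}(q^2+X))$. As $Y^{1/2}$ is integrable over the fundamental domain, we are done.
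\end{proof}

\begin{remark}
Lemma~\ref{lem-horo} gives $X\mathcal I\ll x^\varepsilon(x/q+(xq)^{1/2})$. At $q=x^{1/3}$ this is just the trivial bound, so any further saving there will carry us past $1/3$.
\end{remark}

\section{Applying the circle method}

We quote the following form of Jutila's theorem (\cite{Ju}, see also \cite{Mu}).

\begin{Lemma}
\label{lem-jutila}
Let $\mathcal C$ be a nonempty set of integers in $[1,Q]$, let $\Lambda=\sum_{c\in\mathcal C}\varphi(c)$, and let $Q^{-2}\leq\Delta\leq Q^{-1}$. Put
$$
I(\alpha)=\frac1{2\Delta\Lambda}\,\#\{(a,c):\;c\in\mathcal C,\ (a,c)=1,\ |\alpha-a/c|\leq\Delta\}.
$$
Then $\int_0^1|1-I(\alpha)|^2\dd\alpha\ll Q^{2+\varepsilon}/(\Delta\Lambda^2)$.
\end{Lemma}

We choose
$$
\rho=\kappa^{1/6}r^{1/12},\qquad C=\rho\sqrt X.
$$
Since $\kappa\leq2r^{1/4}$ we have $\rho\gg\kappa^{1/2}$, and so
\begin{align}
\label{C}
C\gg\max(q,\sqrt{x/q})\geq x^{1/3}.
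\end{align}
Let $\mathcal C$ consist of the products $c=\ell p$ of two primes not dividing $hq$, with
$$
C^{1/5}<\ell\leq2C^{1/5},\qquad C^{4/5}<p\leq2C^{4/5}.
$$
Then $\Lambda\gg C^{2-\varepsilon}$.

Put $b_1=b$ and $b_2=b+h$. Modulo any divisor of $q$ coprime to $c$, let $\gamma_{c,d}=\mat0{-\bar c}cd$. We consider the sums
\begin{align}
\label{T}
\mathcal T=\sum_{\substack{c,d\in\mathbb Z\\(c,q)=1}}\mathcal K(c,d)\,v_1(c,d)\overline{v_2(c,d)},\qquad
v_i(c,d)=\sum_{z\in\PP_q}E_{b_i}(\gamma_{c,d}z)\Psi_i(z).
\end{align}
Here $\Psi_i\in\mathbb C^{\PP_q}$ are arbitrary vectors with $\|\Psi_i\|^2\leq q$. The weight depends on two parameters $\theta_0\in[0,1]$ and $t_0\in[1,4]$. It is given by
$$
\mathcal K(c,d)=e\left(\frac{h\overline{qd}}c\right)\quad\text{if}\quad c\in\mathcal C,\quad c\geq t_0C,\quad \theta_0c\leq d<c,\quad(d,c)=1,
$$
and it is zero otherwise.

\begin{Lemma}
\label{lem-circle}
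For admissible $F_1,F_2$ we have
$$
\mathcal I(F_1,F_2)\ll x^\varepsilon\left(\frac{\kappa^{1/2}}\rho+\frac{\rho^2}{C^2}\sup|\mathcal T|\right),
$$
where the supremum is over $\Psi_1,\Psi_2,\theta_0,t_0$.
\end{Lemma}

\begin{proof}
We use Lemma~\ref{lem-jutila} with $Q=4C$ and $\Delta=1/X$, so that $\|1-I\|_2\ll x^\varepsilon/\rho$. By H\"older's inequality and Lemma~\ref{lem-horo}, inserting $I(\alpha)$ in \eqref{I} costs $O(x^\varepsilon\kappa^{1/2}/\rho)$. What remains is the average over $\beta\in[-1,1]$ of
$$
\frac1\Lambda\sum_{c\in\mathcal C}\;\sideset{}{^\star}\sum_{a\bmod c}F_1[b_1](g_\alpha)\overline{F_2[b_2](g_\alpha)}\,e\Bigl(\frac{ha}{cq}+\frac{h\beta}x\Bigr),\qquad\alpha=\frac ac+\frac\beta X.
$$
Fix $\beta$. Take $\gamma=\mat a*cd\in\Gamma$ with $0\leq d<c$. Multiplying out, we find
$$
g_\alpha=\gamma\,g(d/c,\,c/C),\qquad\text{where}\quad g(\theta,t)=\mn(-\theta)\,\ma\bigl((\rho t)^{-2}\bigr)\,\mw\,\mn(\beta).
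$$
Moreover $\gamma\equiv\mn(a\bar c)\gamma_{c,d}\bmod q$, so $E_{b_i}(\gamma z)=e(b_ia\bar c/q)E_{b_i}(\gamma_{c,d}z)$. By reciprocity,
$$
e\Bigl(\frac{ha}{cq}-\frac{ha\bar c}q\Bigr)=e\Bigl(\frac{ha\bar q}c\Bigr)=e\Bigl(\frac{h\overline{qd}}c\Bigr).
$$
Thus, by \eqref{transform}, the summand is $e(h\beta/x)\,e(h\overline{qd}/c)\,v_1\overline{v_2}$ with $\Psi_i=F_i(g(d/c,c/C),\cdot)$.

We remove the dependence of $\Psi_i$ on $(c,d)$ by partial summation in $\theta\in[0,1]$ and $t\in[1,4]$. Differentiating in $\theta$ amounts to differentiating on the right along an element of the Lie algebra of size $O(\rho^2)$. For $t$ the size is $O(1)$. Consider the tensor $F_1(g(\theta,t),\cdot)\otimes\overline{F_2(g(\theta,t),\cdot)}$ and its derivatives $\partial_\theta$, $\partial_t$, $\partial_\theta\partial_t$. Each is a sum of $O(1)$ tensors $\Psi_1\otimes\overline{\Psi_2}$ with $\|\Psi_i\|^2\leq q$ and coefficients $O(\rho^2)$. This gives the stated bound.
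\end{proof}

\section{Shifting both variables: the diagonal}

Write $q=rs$. Then $\PP_q=\PP_r\times\PP_s$ and $E_{b}(z',z'')=E_{b\bar s,r}(z')E_{b\bar r,s}(z'')$. For $P=(c,d)\in\mathbb Z^2$ we define column vectors $\ee_i(P),\psi_i(P)\in\mathbb C^{\PP_r}$ by
$$
\ee_i(P)(z')=E_{b_i\bar s,r}(\gamma_{c,d}z'),\qquad
\psi_i(P)(z')=\sum_{z''\in\PP_s}E_{b_i\bar r,s}(\gamma_{c,d}z'')\Psi_i(z',z'').
$$
We put $\ee_i(P)=0$ if $(c,r)>1$, and $\psi_i(P)=0$ if $(c,s)>1$. Then $v_i(P)=\psi_i(P)^{\mathsf T}\ee_i(P)$. The vector $\psi_i(P)$ depends only on $P\bmod s$. The vector $\ee_i(P)$ has norm at most one and depends only on $P\bmod r$. Define the matrix
$$
A(P)=\frac1{r^2}\sum_{U\in\{0,\dots,r-1\}^2}\mathcal K(P+sU)\,\ee_1(P+sU)\,\ee_2(P+sU)^*
$$
and the sum
$$
\Omega=\sum_{P\in\mathbb Z^2}\tr\bigl((A(P)A(P)^*)^2\bigr).
$$

\begin{Lemma}
\label{lem-holder}
We have $\mathcal T\ll x^\varepsilon C^{3/2}\,r\,\Omega^{1/4}$.
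\end{Lemma}

\begin{proof}
Replacing $P$ by $P+sU$ in \eqref{T} and averaging over $U$ gives the identity
$$
\mathcal T=\sum_{P\in\mathbb Z^2}\psi_1(P)^{\mathsf T}A(P)\,\overline{\psi_2(P)}.
$$
By \eqref{C}, $A(P)$ vanishes outside a square $\mathcal B$ of side $O(C)$, and each class modulo $s$ has $O(C^2/s^2)$ points in $\mathcal B$. Lemma~\ref{lem-L4}, with $m=s$ and values in $\mathbb C^{\PP_r}$, gives
$$
\sum_{P\in\mathcal B}\|\psi_i(P)\|^4\ll x^\varepsilon\frac{C^2}{s^2}\,q^2=x^\varepsilon C^2r^2.
$$
The operator norm of $A$ is at most $(\tr (AA^*)^2)^{1/4}$. Now apply H\"older's inequality on $\mathcal B$ to the four factors $1$, $\|\psi_1\|$, $\|\psi_2\|$ and $\|A\|$.
\end{proof}

Expanding the trace, and writing $P_i=P+sU_i$, we get
\begin{align}
\label{Omega}
\Omega=\frac1{r^8}\sum_{U_1,\dots,U_4}\;\sum_{P\in\mathcal B}\mathcal K(P_1)\overline{\mathcal K(P_2)}\mathcal K(P_3)\overline{\mathcal K(P_4)}\;\Pi,
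\end{align}
where
$$
\Pi=\bigl(\ee_2(P_1)^*\ee_2(P_2)\bigr)\bigl(\ee_1(P_2)^*\ee_1(P_3)\bigr)\bigl(\ee_2(P_3)^*\ee_2(P_4)\bigr)\bigl(\ee_1(P_4)^*\ee_1(P_1)\bigr).
$$
The factor $\Pi$ depends on $P$ only through its class modulo $r$. We call a quadruple \emph{diagonal} if $(U_1,U_3)$ equals $(U_2,U_4)$ or $(U_4,U_2)$.

\begin{Lemma}
\label{lem-diag}
For every $P$ we have
\begin{align}
\label{Pi}
\sum_{U_1,\dots,U_4}|\Pi|\ll r^{6+\varepsilon}.
\end{align}
The diagonal quadruples contribute $O(C^2r^{-5+\varepsilon})$ to $\Omega$.
\end{Lemma}

\begin{proof}
For fixed $P'$, Cauchy's inequality and Lemma~\ref{lem-L4} with $m=r$ give
$$
\sum_{P\bmod r}|\ee_i(P')^*\ee_i(P)|^2\leq r\Bigl(\sum_{P\bmod r}|\ee_i(P')^*\ee_i(P)|^4\Bigr)^{1/2}\ll r^{1+\varepsilon}.
$$
Summing over $P'\bmod r$ we get $O(r^{3+\varepsilon})$. Since $(r,s)=1$, each $P_i$ runs once over the classes modulo $r$. So \eqref{Pi} follows from Cauchy's inequality, on separating the two factors with $\ee_1$ from the two with $\ee_2$.

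If $U_1=U_2$ and $U_3=U_4$, then $|\Pi|\leq|\ee_1(P_1)^*\ee_1(P_3)|^2$. If $U_1=U_4$ and $U_2=U_3$, then $|\Pi|\leq|\ee_2(P_1)^*\ee_2(P_2)|^2$. Hence the diagonal contributes $O(r^{-8}C^2r^{3+\varepsilon})$.
\end{proof}

\section{The off-diagonal}
\label{sec-off}

For the remaining quadruples we find cancellation in the sum over $d$. Its length is about $C$, while its modulus may be as large as $C^4$. This is where the factorisation of the elements of $\mathcal C$ is used.

\begin{Lemma}
\label{lem-vdc}
Let $(U_1,\dots,U_4)$ be non-diagonal, and fix integers $c$ and $d_0$. With $P=(c,d_0+rj)$ we have
$$
\mathcal E:=\sum_{j\in\mathbb Z}\mathcal K(P_1)\overline{\mathcal K(P_2)}\mathcal K(P_3)\overline{\mathcal K(P_4)}\ll\frac C{r^4}.
$$
\end{Lemma}

\begin{proof}
Write $U_i=(u_i,w_i)$ and $N=C/r$. We may assume that $c+su_i=\ell_ip_i\in\mathcal C$ for each $i$. As the quadruple is not diagonal, there is an index $k$ with
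$$
\sum_{i:\;U_i=U_k}(-1)^{i+1}\in\{\pm1,\pm2\}.
$$
Put $p=p_k$. Since $p\nmid s$ and $p>r$, we have $p_i=p$ if and only if $u_i=u_k$. By the Chinese remainder theorem,
$$
\mathcal E=\sum_{j\in J}e\Bigl(\frac{f(j)}p\Bigr)\chi_1(j)\chi_2(j)\chi_3(j)\chi_4(j),\qquad
f(j)=\frac h{q\ell_k}\sum_{i:\;u_i=u_k}\frac{(-1)^{i+1}}{d_0+rj+sw_i}.
$$
Here $J$ is an interval of length $O(N)$. The function $f$ is a rational function over $\mathbb F_p$, and we omit the $j$ at which a denominator vanishes. Each $\chi_t$ is bounded by one and has a period $\pi_t\ll C^{4/5}$ coprime to $p$. Namely $\pi_1=\ell_1\ell_2\ell_3\ell_4$, and each of $\pi_2,\pi_3,\pi_4$ is either $1$ or one of the primes $p_i\neq p$. Distinct values of $w_i$ give distinct zeros of the denominators. So, by the choice of $k$, the function $f$ has a pole.

Let $H=\lceil C^{1/5}/r\rceil$, so that $H\pi_t\ll N$ and $H<p$. We apply van der Corput's inequality four times, shifting at the $t$-th step by the first $H$ multiples of $\pi_t$. That step removes $\chi_t$, and the other factors stay bounded and periodic. We obtain
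\begin{align}
\label{A4}
\Bigl|\frac{\mathcal E}N\Bigr|^{16}\ll\frac1{H^4}\sum_{|k_1|,\dots,|k_4|<H}\frac1N\Bigl|\sum_{j\in J_{\mathbf k}}e\Bigl(\frac{\Delta_{k_1\pi_1}\cdots\Delta_{k_4\pi_4}f(j)}p\Bigr)\Bigr|,
\end{align}
where $\Delta_af(j)=f(j+a)-f(j)$, and $J_{\mathbf k}$ is a subinterval of $J$ with $O(1)$ classes modulo $p$ removed. The terms with some $k_t=0$ contribute $O(1/H)$.

In the other terms all four shifts are nonzero modulo $p$. The residues of $f$ define a nonzero function on $\mathbb F_p$ supported on at most four points. Each $\Delta_a$ at most doubles the size of the support. It cannot annihilate the function, because a nonzero function invariant under a nonzero translation has support of size $p>64$. So the phase in \eqref{A4} has bounded degree and at least one simple pole in $\mathbb F_p$. Weil's theorem \cite{We} bounds the complete sum of such a phase, plus any linear function, by $O(p^{1/2})$. By completion the inner sum is $O((N/p+\log p)p^{1/2})$, which is $O(N/H)$.

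We conclude that $\mathcal E\ll NH^{-1/16}$. By \eqref{C} and \eqref{hyp} we have $H\gg x^{1/15}/r\geq r^{48}$. This proves the lemma.
\end{proof}

We collect the results of the last four sections.

\begin{proposition}
\label{prop}
Assume \eqref{hyp}. For admissible $F_1$ and $F_2$ we have
$$
\mathcal I(F_1,F_2)\ll x^\varepsilon\kappa^{1/3}r^{-1/12}.
$$
\end{proposition}

\begin{proof}
In \eqref{Omega} we fix $c$ and the class of $d$ modulo $r$, in $O(Cr)$ ways. This fixes $\Pi$ for each quadruple. By \eqref{Pi} and Lemma~\ref{lem-vdc}, the off-diagonal is
$$
\ll r^{-8}\cdot Cr\cdot r^{6+\varepsilon}\cdot Cr^{-4}=C^2r^{-5+\varepsilon}.
$$
With Lemma~\ref{lem-diag} this gives $\Omega\ll C^2r^{-5+\varepsilon}$. So $\mathcal T\ll x^\varepsilon C^2r^{-1/4}$ by Lemma~\ref{lem-holder}. Lemma~\ref{lem-circle} now yields $\mathcal I\ll x^\varepsilon(\kappa^{1/2}\rho^{-1}+\rho^2r^{-1/4})$, and our choice of $\rho$ makes the two terms equal.
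\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp}]
We have $|\PP_q|\ll q^{1+\varepsilon}$ and $D\phi\ll1$. So the functions \eqref{F} become admissible after division by a factor $O(x^\varepsilon)$. Now combine Lemma~\ref{lem-setup} with Proposition~\ref{prop}.
\end{proof}

\section{The constant term}

It remains to treat $\lambda_1=\lambda_2=\tau$. We may assume that $q>1$, since Theorem~\ref{thm-div} is trivial for $q=1$. The function \eqref{F} now grows in the cusp, so we truncate it. We will use the bound
\begin{align}
\label{meas}
\operatorname{meas}\{u\in[0,1]:\;\hgt(\mn(u)\ma(y))\geq T\}\ll1/T\qquad(0<y\leq1,\ T\geq2).
\end{align}
Indeed such a $u$ satisfies $|u-a/c|\leq c^{-1}(y/T)^{1/2}$ for some $1\leq c\leq(yT)^{-1/2}$.

Put $F^0(g,z)=\phi_0(q^{-1/2}M_zg)=\phi_0(\ma(q'/q'')g)$, with $q',q''$ as in \eqref{cosets}. This function has the invariance property for $\gamma\in\Gamma_\infty$. If $\hgt(g)>1$ there is a unique coset $\Gamma_\infty\sigma$ with $Y(\sigma g)=\hgt(g)$. Fix a smooth function $\omega$ with $\omega=0$ on $[0,1]$ and $\omega=1$ on $[2,\infty)$. For $2\leq T\leq x$ define
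$$
B_T(g,z)=\omega\left(\frac{\hgt(g)}T\right)F^0(\sigma g,\sigma z),
$$
and $B_T(g,z)=0$ if $\hgt(g)\leq1$. This is an invariant function.

\begin{Lemma}
\label{lem-trunc}
The function $F-B_T$ becomes admissible after division by a factor $O(x^\varepsilon T^{1/2})$.
\end{Lemma}

\begin{proof}
By invariance we may take $Y=Y(g)=\hgt(g)\geq\sqrt3/2$. Then
$$
F-B_T=(F-F^0)+(1-\omega(Y/T))F^0.
$$
For each factorisation $q=q'q''$ there are $q''$ points $z$. The corresponding points $M_zgi$ lie at height $y=q'Y/q''\geq1/(2q'')$, and their real parts are spaced $1/q''$ apart. By \eqref{growth},
$$
\sum_z|DF^0(g,z)|^2\ll x^\varepsilon qY\qquad\text{for }Y\leq2T.
$$
This takes care of the second term.

For the first term it is enough to show that each factorisation contributes $O(x^\varepsilon q'')$ to $\sum_z|D(F-F^0)|^2$. If $y\geq1$ this follows from the last bound in \eqref{growth}. If $y<1$ then $D\phi_0\ll1$ and $|D\phi|^2\ll x^\varepsilon\hgt$ at our points. The spacing is at most $2y$, so $\hgt$ changes by a bounded factor between neighbouring points. The contribution is therefore
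$$
\ll x^\varepsilon q''\int_0^1\hgt(\mn(u)\ma(y))\dd u\ll x^{\varepsilon}q''\log(2/y),
$$
by \eqref{meas} and the bound $\hgt\leq1/y$.
\end{proof}

\begin{Lemma}
\label{lem-const}
For $(b,q)=1$ and $\hgt(g)>1$ we have
\begin{align}
\label{BT}
B_T[b](g)=\omega\left(\frac{\hgt(g)}T\right)E_b(\sigma^{-1}\infty)\sum_{q'q''=q}\mu(q'')\,\phi_0\bigl(\ma(q'/q'')\sigma g\bigr).
\end{align}
Moreover
$$
\Bigl(\int_0^1|B_T[b](g_\alpha)|^{4/3}\dd\alpha\Bigr)^{3/4}\ll x^\varepsilon T^{-1/4}.
$$
\end{Lemma}

\begin{proof}
We need the sum of $E_b(\sigma^{-1}z)$ over the points $z$ belonging to a given factorisation. It is a product over the primes dividing $q$. At $p\mid q'$ only $z=\infty$ occurs. At $p\mid q''$ we sum over $z\neq\infty$. This gives minus the value at $\infty$, since the sum over $\PP^1(\mathbb F_p)$ vanishes. Hence \eqref{BT} holds.

By \eqref{growth} the sum in \eqref{BT} is $O(x^\varepsilon q^{1/2}\hgt(g_\alpha)^{1/2})$ at $g=g_\alpha$. So $B_T[b](g_\alpha)\ll x^\varepsilon\hgt(g_\alpha)^{1/2}$, and it vanishes unless $\hgt(g_\alpha)\geq T$. By \eqref{meas} the integral is $O(x^\varepsilon T^{-1/3})$.
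\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-div}]
Let $F_1,F_2$ be as in Lemma~\ref{lem-setup}, and let $B_{i,T}$ be the function $B_T$ attached to $F_i$. Put $R_i=F_i-B_{i,2}$. By sesquilinearity,
$$
\mathcal I(F_1,F_2)=\mathcal I(F_1-B_{1,T},\,F_2-B_{2,T})+\mathcal I(R_1,B_{2,T})+\mathcal I(B_{1,T},R_2)+\mathcal M,
$$
where
$$
\mathcal M=\mathcal I(B_{1,2},B_{2,T})+\mathcal I(B_{1,T},B_{2,2})-\mathcal I(B_{1,T},B_{2,T}).
$$
The product $E_b\overline{E_{b+h}}$ does not depend on $b$. By \eqref{BT}, neither does $\mathcal M$.

By Lemma~\ref{lem-trunc} and Proposition~\ref{prop}, the first term is $O(x^\varepsilon T\kappa^{1/3}r^{-1/12})$. By H\"older's inequality and Lemmas~\ref{lem-horo}, \ref{lem-trunc} and \ref{lem-const}, the next two are $O(x^\varepsilon\kappa^{1/4}T^{-1/4})$. We take $T=2+(r/\kappa)^{1/15}$ and recall that $\kappa\ll r$. Lemma~\ref{lem-setup} then gives
$$
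\sum_{n\equiv b\bmod q}\tau(n)\tau(n+h)W\left(\frac nx\right)=X\mathcal M+O\left(x^\varepsilon X\kappa^{4/15}r^{-1/60}\right)
$$
for each of the $\varphi_h(q)$ classes $b$. Averaging over these classes identifies $X\mathcal M$ with the main term of the theorem, up to the same error.
\end{proof}

\end{document}
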